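\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introconjecture}{Conjecture}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GF}{\mathscr{G}_F}
\newcommand{\IF}{\mathscr{I}_F}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
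\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\title{Isogenies, compactness and potentially good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over a number field. Paugam proved that $A$ has potentially good reduction everywhere if, for some prime $\ell_0$, its Mumford-Tate group has no unipotent $\Q_{\ell_0}$-point of index $2$. His proof uses $p$-adic Hodge theory. We give a short proof that uses instead a sequence of isogenies and the compactness of projective space over a local field. It needs the hypothesis only for $\Q$-points. It therefore also proves Morita's conjecture, a theorem of Lee and of Madapusi Pera, with no case analysis and no toroidal compactification.
\end{abstract}

\section*{Introduction}

Let $A$ be an abelian variety of dimension $g>0$ over a number field $K\subset\C$. Put $\Lambda=\mathrm{H}_1(A(\C),\Z)$ and $V=\Lambda\otimes\Q$, and let $J$ be the complex structure on $V_\R$ for which $A(\C)=V_\R/\Lambda$. The \emph{Mumford-Tate group} $\MT(A)$ is the smallest $\Q$-subgroup of $\GL(V)$ whose real points include $a+bJ$ for all $a+bi\in\C^*$. An automorphism $u$ of a vector space is \emph{unipotent of index $2$} if $u\neq1$ and $(u-1)^2=0$. The variety $A$ has \emph{potentially good reduction} at a finite place $v$ if, over some finite extension of $K_v$, it is the generic fibre of an abelian scheme over the ring of integers.

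Our subject is the main theorem of \cite{Paugam} (Theorem 1.6.1 there).

\begin{introtheorem}[Paugam]
Assume that, for some prime $\ell_0$, no element of $\MT(A)(\Q_{\ell_0})$ is unipotent of index $2$. Then $A$ has potentially good reduction at all finite places of $K$.
\end{introtheorem}

It was a step towards the following conjecture from \cite{Morita}.

\begin{introconjecture}[Morita]
The same conclusion holds whenever $1$ is the only unipotent element of $\MT(A)(\Q)$.
\end{introconjecture}

Geometrically, Morita's hypothesis says that the Shimura variety attached to $A$ is compact. Morita treated some varieties of PEL type, and Noot \cite{Noot} treated Mumford's families. After Paugam's work, Vasiu \cite{Vasiu} settled the case where each $\Q$-simple factor of $\MT(A)^{\mathrm{ad}}$ has a compact real factor, and Lan \cite{Lan} gave a proof for PEL type by means of degeneration data. Lee \cite{Lee} completed the proof of the conjecture, building on Paugam and Vasiu. Madapusi Pera \cite{MP} gave an independent proof, as a consequence of his construction of integral toroidal compactifications.

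The difficulty in Paugam's theorem lies at the places $v$ above $\ell_0$. There the N\'eron-Ogg-Shafarevich criterion does not apply to the $\ell_0$-adic Tate module, and Paugam turns to Fontaine's theory. We shall not use this Tate module at all. We draw from the hypothesis only the compactness of a complex manifold, and then work with an auxiliary prime $\ell$ not divisible by $v$.

The model for the argument is the Tate curve $E_q$. The curves $E_{q^{\ell^n}}$ are isogenous to $E_q$ over one and the same local field. They have bad reduction, although their $\ell^n$-torsion is unramified, and they leave every compact subset of the moduli space. For a general $A$ we construct such a sequence of isogenies inside the Shimura variety. If that variety is projective, the sequence cannot escape.

The first section carries this out and ends with the criterion \ref{criterion}. In the second section we read off Paugam's theorem, its combinatorial form and Morita's conjecture, and we compare the proofs. None of these three statements is new; our contribution is the proof.

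Several of its devices are borrowed. Shrinking a unipotent element by a Jacobson-Morozov cocharacter is familiar from the theory of the compactness criterion for arithmetic quotients \cite{BHC,MoTa}. The monodromy filtration at $p$-adic points of Shimura varieties is studied by Imai and Mieda \cite{IM}. The local constancy of Galois representations in $p$-adic families is the subject of \cite{Kisin}; we need only its elementary form at finite level.

\section{A criterion for potentially good reduction}

Fix a polarization $\lambda$ of $A$ and let $\psi$ be its Riemann form. Thus $\psi$ is alternating and integral on $\Lambda$, and $\psi(x,Jy)$ is symmetric and positive definite. The group $G=\MT(A)$ is a connected reductive subgroup of $\GSp(V,\psi)$. Its derived group $H$ is semisimple and lies in $\Sp(V,\psi)$. Let $\lieh\subset\lieg\subset\End(V)$ be their Lie algebras. We have $J\in\lieg_\R$, because $\exp(\theta J)\in G(\R)$ for real $\theta$. Since $G/H$ is a torus, every nilpotent endomorphism in $\lieg$ lies in $\lieh$, and this remains true after any extension of scalars.

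For a prime $\ell$ and $n\geq1$, put
$$
\Lambda_\ell=\Lambda\otimes\Z_\ell=T_\ell(A),\qquad V_\ell=V\otimes\Q_\ell,\qquad
\Gamma(\ell^n)=1+\ell^n\End(\Lambda_\ell).
$$
The letter $F$ denotes a finite extension of $\Q_p$ with $p\neq\ell$. Its ring of integers is $\OF$, its absolute Galois group is $\GF$, and its inertia group is $\IF$.

\subsection{Classical results}
\label{classical}

We use the following results.

\begin{enumerate}
\item[(a)] (Deligne \cite{Deligne}, 2.9 and 2.11.) An open subgroup of $\Gal(\overline K/K)$ acts on $V_\ell$ through $G(\Q_\ell)$.

\item[(b)] (Grothendieck; \cite{ST}, Appendix, and \cite{DeligneL}, \S8.) Let $\rho$ be a continuous $\ell$-adic representation of $\GF$, and let $t\colon\IF\twoheadrightarrow\Z_\ell$ be the tame character. There is a nilpotent endomorphism $N$ such that $\rho(\sigma)=\exp(t(\sigma)N)$ on an open subgroup of $\IF$. The group $\rho(\GF)$ normalizes $\Q_\ell N$.

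\item[(c)] (N\'eron-Ogg-Shafarevich; \cite{ST}, Theorem 1.) An abelian variety over $F$ has good reduction if and only if its $\ell^n$-torsion is unramified for all $n$. In particular, good reduction is invariant under $F$-isogeny.

\item[(d)] (Mumford \cite{GIT}, Theorem 7.9.) Let $\ell\geq3$ be sufficiently large. Abelian schemes $B$ of relative dimension $g$, with a polarization of degree $\deg\lambda$ and an isomorphism $\Lambda/\ell\Lambda\cong B[\ell]$, have a quasi-projective fine moduli scheme $M$ over $\Z[1/\ell]$.

\item[(e)] (Compactness criterion \cite{BHC,MoTa}; see \cite{PR}, Theorem 5.5.) If $1$ is the only unipotent element of $H(\Q)$, then $H(\Q)\backslash H(\A)$ is compact.
\end{enumerate}

Whenever $M$ appears, $\ell$ is as in (d). We write $\mathcal{A}\to M$ for the universal abelian scheme and fix a locally closed embedding $M\subset\PP^r$. Three textbook facts will be stated where they are needed: Krasner's lemma, the Jacobson-Morozov theorem, and the algebraicity theorem of Remmert and Chow.

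\subsection{Unipotents of index $2$}

\begin{lemma}
\label{index}
If $G(\Q)$ contains a unipotent element $u\neq1$, then it contains a unipotent element of index $2$.
\end{lemma}

\begin{proof}
Put $N=\log u\in\lieh$, and let $P=N^k$, $k\geq1$, be the last nonzero power of $N$. Then $P^2=0$. For $Z\in\lieg$, only the middle term survives in the expansion
$$
(\ad N)^{2k}(Z)=\sum_{j=0}^{2k}(-1)^j\binom{2k}{j}N^{2k-j}ZN^j=(-1)^k\binom{2k}{k}PZP.
$$
So $P\lieg P$ is a $\Q$-subspace of $\lieg$, and its elements have square zero. Its real span contains $PJP$. This element is nonzero, since
$$
\psi(x,PJPx)=(-1)^k\psi(Px,JPx)\neq0\qquad\text{if }Px\neq0.
$$
Hence there is a nonzero $N'\in P\lieg P$, and $1+N'=\exp N'\in G(\Q)$ has index $2$.
\end{proof}

\subsection{Good reduction in a projective family}

In a projective family over a fixed local field, (c) can be tested at a single level.

\begin{lemma}
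\label{uniform}
Let $Y\subset M(\overline F)$ be Zariski closed in $\PP^r(\overline F)$. There is an integer $n\geq1$ with the following property: if $x\in Y\cap M(F)$ and $\mathcal{A}_x[\ell^n]$ is unramified, then $\mathcal{A}_x$ has good reduction.
\end{lemma}

\begin{proof}
We use the $p$-adic topology. The set $C=Y\cap M(F)=Y\cap\PP^r(F)$ is closed in $\PP^r(F)$, hence compact.

Krasner's lemma says that, for a finite \'etale morphism of $F$-varieties, the isomorphism class of the fibre over an $F$-point is a locally constant function of that point (\cite{Poonen}, Proposition 3.5.74). Applied to $\mathcal{A}[\ell^n]\to M$, it shows that
$$
\Omega_n=\{x\in M(F)\mid \mathcal{A}_x[\ell^n]\text{ is ramified}\}
$$
is open. These sets increase with $n$. The subset $M(\OF)$ of $M(F)$ is also open, since on each affine chart of $M$ it is given by the integrality of the coordinates.

If $x\in M(F)$ lies in no $\Omega_n$, then $\mathcal{A}_x$ extends to an abelian scheme over $\OF$ by (c). Its polarization extends, as always over a discrete valuation ring. Its level structure extends because the $\ell$-torsion is finite \'etale. So $x\in M(\OF)$.

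Thus $M(\OF)$ and the $\Omega_n$ form an open cover of $M(F)$. By compactness, $C\subset M(\OF)\cup\Omega_n$ for some $n$.
\end{proof}

\subsection{Contraction of the inertia group}

\begin{lemma}
\label{contraction}
Let $\rho\colon\GF\to G(\Q_\ell)$ be a continuous homomorphism. After replacing $F$ by one finite extension, we can find for every $n\geq1$ an element $h\in H(\Q_\ell)$ such that
$$
h^{-1}\rho(\GF)h\subset\Gamma(\ell)\qquad\text{and}\qquad h^{-1}\rho(\IF)h\subset\Gamma(\ell^n).
$$
\end{lemma}

\begin{proof}
Let $N$ be as in (b). It is a multiple of the logarithm of a unipotent element of $G(\Q_\ell)$, so it lies in $\lieh\otimes\Q_\ell$. By the Jacobson-Morozov theorem (\cite{Bourbaki}, VIII, \S11), there is a homomorphism $\mathrm{SL}_2\to H$ over $\Q_\ell$ whose differential sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $N$; if $N=0$ we take the trivial one. Let $w(z)$ be the image of $\mathrm{diag}(z,z^{-1})$. Write $V_\ell=\bigoplus_jV^j$, where $w(z)$ acts on $V^j$ by $z^j$. Then $NV^j\subset V^{j+2}$, and
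$$
\bigoplus_{j\geq i}V^j=\sum_{\substack{a,b\geq0\\ a-b\geq i}}\bigl(\im N^a\cap\ker N^{b+1}\bigr).
$$
Indeed, in the irreducible representation of highest weight $m$, the space $\im N^a$ is the sum of the weight spaces of weight $\geq 2a-m$, and $\ker N^{b+1}$ is the sum of those of weight $\geq m-2b$.

The right side depends only on $\Q_\ell N$, so it is stable under $\rho(\GF)$. We therefore have a finite decomposition
$$
\rho(\sigma)=1+\sum_{i\geq0}c_i(\sigma),\qquad c_i(\sigma)V^j\subset V^{j+i}\text{ for all }j,
$$
with no term of negative degree. The maps $c_i\colon\GF\to\End(V_\ell)$ are continuous and vanish at $\sigma=1$. After a finite extension of $F$, they all take values in $\ell\End(\Lambda_\ell)$, and moreover $\rho(\IF)\subset\exp(\Q_\ell N)$. The last inclusion implies that $c_0$ vanishes on $\IF$.

For $h=w(\ell^{-n})$ we get
$$
h^{-1}\rho(\sigma)h=1+c_0(\sigma)+\sum_{i\geq1}\ell^{ni}c_i(\sigma),
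$$
which gives both assertions.
\end{proof}

\subsection{The Hecke translates of $A$}

We recall the standard family of abelian varieties attached to $H$ (compare \cite{Mumford}). Let $X$ be the $H(\R)$-conjugacy class of $J$. For $h\in H(\A_f)$, put $\Lambda_h=V\cap h\widehat\Lambda$, where $\widehat\Lambda=\Lambda\otimes\widehat\Z$. As $h$ is symplectic, $\psi$ is integral on the lattice $\Lambda_h$, with the same discriminant as on $\Lambda$. For $J'\in X$, consider the complex torus $(V_\R,J')/\Lambda_h$, with the Riemann form $\psi$ and the level structure $h\colon\Lambda/\ell\Lambda\to\Lambda_h/\ell\Lambda_h$. It defines a point
$$
x(J',h)\in M(\C).
$$
Let $Y$ be the set of all these points.

\begin{lemma}
\label{projective}
If $1$ is the only unipotent element of $H(\Q)$, then $Y$ is Zariski closed in $\PP^r(\C)$.
\end{lemma}

\begin{proof}
The orbit $X$ is a complex submanifold of the Siegel space of $(V_\R,\psi)$. By homogeneity it is enough to check this at $J$. There the tangent space $[\lieh_\R,J]$ is stable under multiplication by $J$, because $J[Z,J]=\frac12[[J,Z],J]$ and $[J,\lieh_\R]\subset\lieh_\R$. For fixed $h$, the map $J'\mapsto x(J',h)$ is holomorphic, being the restriction of the uniformization of a component of $M(\C)$ by the Siegel space.

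Let $U\subset H(\A_f)$ be the compact open subgroup of elements that preserve $\widehat\Lambda$ and are trivial modulo $\ell$. The map $x$ factors through
$$
S=H(\Q)\backslash\bigl(X\times H(\A_f)/U\bigr).
$$
This space is a disjoint union of quotients of $X$ by the discrete groups $H(\Q)\cap hUh^{-1}$. These groups are torsion free since $\ell\geq3$, so they act freely and properly, and $S$ is a complex manifold. It is a continuous image of $H(\Q)\backslash H(\A)$, hence compact by (e).

By Remmert's proper mapping theorem and Chow's theorem \cite{GH}, the image of a compact complex manifold under a holomorphic map to $\PP^r(\C)$ is Zariski closed.
\end{proof}

Now suppose that $F$ contains $K$. The fields $\overline F$ and $\C$ are algebraically closed of the same transcendence degree over $K$, so we may identify them by a $K$-isomorphism. This identification is purely algebraic, which is all that the notion of a Zariski closed set requires. Let $\rho\colon\GF\to\GL(\Lambda_\ell)$ be the representation on the Tate module of $A_F$.

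\begin{lemma}
\label{rational}
Let $h\in H(\Q_\ell)\subset H(\A_f)$ satisfy $h^{-1}\rho(\GF)h\subset\Gamma(\ell)$. Then $x=x(J,h)$ lies in $M(F)$. The variety $\mathcal{A}_x$ is $F$-isogenous to $A_F$, and its $\ell$-adic Tate module is isomorphic to $\Lambda_\ell$ with the action $h^{-1}\rho h$.
\end{lemma}

\begin{proof}
Put $B=(V_\R,J)/\Lambda_h$ and choose $k\geq0$ with $\ell^k\Lambda\subset\Lambda_h$. Multiplication by $\ell^k$ on $V_\R$ induces an isogeny $f\colon A_\C\to B$ with kernel
$$
\ell^{-k}h\Lambda_\ell/\Lambda_\ell\subset V_\ell/\Lambda_\ell=A[\ell^\infty].
$$
By hypothesis this kernel is $\GF$-stable. So $B$ and $f$ are defined over $F$, and $T_\ell(B)$ is $h\Lambda_\ell$ with the action $\rho$. The polarization $\lambda_B$ given by $\psi$ is the unique homomorphism with $f^\vee\lambda_Bf=\ell^{2k}\lambda$, so it is defined over $F$. The level structure is defined over $F$ because $h^{-1}\rho h$ is trivial modulo $\ell$.
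\end{proof}

\subsection{The criterion}

\begin{theorem}
\label{criterion}
Let $A$ be an abelian variety over a number field $K\subset\C$. If no element of $\MT(A)(\Q)$ is unipotent of index $2$, then $A$ has potentially good reduction at all finite places of $K$.
\end{theorem}

\begin{proof}
Let $v$ be a place of residue characteristic $p$, and choose a prime $\ell\neq p$ as in (d). Identify $\overline{K_v}$ with $\C$ over $K$. By Lemma \ref{index}, the only unipotent element of $H(\Q)$ is $1$. By Lemma \ref{projective}, the set $Y$ is then Zariski closed in $\PP^r(\overline{K_v})$.

By (a), there is a finite extension $F$ of $K_v$ with $\rho(\GF)\subset G(\Q_\ell)$. Enlarge $F$ as in Lemma \ref{contraction}; from now on it is fixed. Let $n$ be the integer given by Lemma \ref{uniform} for $Y$ and $F$. Let $h$ be the element given by Lemma \ref{contraction} for this $n$.

By Lemma \ref{rational}, the point $x=x(J,h)$ lies in $Y\cap M(F)$, and $\mathcal{A}_x[\ell^n]$ is unramified. Hence $\mathcal{A}_x$ has good reduction. So does $A_F$, which is isogenous to it.
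\end{proof}

\section{Applications}

\subsection{Paugam's theorem and Morita's conjecture}

\begin{corollary}
\label{both}
The variety $A$ has potentially good reduction at all finite places of $K$ in each of the following cases:
\begin{enumerate}
\item for some prime $\ell_0$, no element of $\MT(A)(\Q_{\ell_0})$ is unipotent of index $2$;
\item the only unipotent element of $\MT(A)(\Q)$ is $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each hypothesis implies that of Theorem \ref{criterion}; for the first, note that $\MT(A)(\Q)\subset\MT(A)(\Q_{\ell_0})$.
\end{proof}

\subsection{The combinatorial form}

For completeness we also derive Theorem 2.4.1 of \cite{Paugam}. Fix a prime $\ell_0$ and decompose $\lieh\otimes\overline\Q_{\ell_0}=\bigoplus_{i\in I}\lieh_i$ into simple ideals. The Galois orbits in $I$ correspond to the $\Q_{\ell_0}$-simple factors of $H$.

\begin{definition}[\cite{Paugam}, 2.2.2]
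The representation $V_{\ell_0}$ is \emph{perfectly tens-twisted} if each Galois orbit $O\subset I$ has at least one of the following properties:
\begin{enumerate}
\item for two distinct indices $j,j'\in O$, both $\lieh_j$ and $\lieh_{j'}$ act nontrivially on one and the same irreducible constituent $W$ of $V\otimes\overline\Q_{\ell_0}$;
\item the factor corresponding to $O$ has no unipotent $\Q_{\ell_0}$-point other than $1$.
\end{enumerate}
\end{definition}

\begin{corollary}
If $V_{\ell_0}$ is perfectly tens-twisted for some prime $\ell_0$, then $A$ has potentially good reduction at all finite places of $K$.
\end{corollary}

\begin{proof}
We give Paugam's tensor product argument in terms of Lie algebras. Suppose that $1+N\in G(\Q)$ has index $2$. Then $N\in\lieh$, and we write $N=\sum N_i$ with $N_i\in\lieh_i$ nilpotent. The set of $i$ with $N_i\neq0$ is nonempty and Galois stable, so it contains an orbit $O$. The element $\exp(\sum_{i\in O}N_i)$ shows that $O$ does not have the second property.

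Take $j$, $j'$ and $W$ as in the first property, and write $W=\bigotimes_iW_i$ with $W_i$ an irreducible $\lieh_i$-module. The simple algebras $\lieh_j$ and $\lieh_{j'}$ act faithfully on $W_j$ and $W_{j'}$. Split each $\End(W_i)$ into the scalars and $\mathfrak{sl}(W_i)$. The component of $N^2|_W$ in $\mathfrak{sl}(W_j)\otimes\mathfrak{sl}(W_{j'})$ is $2N_j\otimes N_{j'}\neq0$. This contradicts $N^2=0$, so Theorem \ref{criterion} applies.
\end{proof}

\subsection{Comparison with the earlier proofs}

Paugam's proof of the first case of Corollary \ref{both} also uses (a), (b) and (c) of \ref{classical}. At the places above $\ell_0$ it needs, in addition, Fontaine's filtered $(\Phi,N)$-modules, the potential semistability of the Tate module, Raynaud's $1$-motives, a Tannakian construction of the monodromy, and the crystalline criterion for good reduction of Coleman-Iovita and Breuil. We use none of these. In their place stand (d), (e) and the three textbook facts. Both (d) and (e) already occur in Section 3 of \cite{Paugam}, where they serve to put the conjecture in geometric form.

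For the second case, Lee's proof rests on the results of Paugam and Vasiu. Vasiu's argument uses the toroidal compactification of Faltings and Chai, and auxiliary abelian varieties obtained from Deligne's construction of symplectic embeddings. Madapusi Pera's proof is uniform, but it passes through the local structure of the boundary of integral models, which he obtains by logarithmic Dieudonn\'e theory and $p$-adic comparison theorems. The proof above treats all places and all Mumford-Tate groups in the same way. It uses no canonical model of a Shimura variety and no description of a boundary, and its only integral model is Mumford's scheme $M$.

\end{document}
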